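\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=154mm,hcentering,top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}

\title[Optimal yes/no guessing after riffle shuffles]{Optimal yes/no-feedback card guessing under nonincreasing rising-sequence weights: A solution for every number of riffle shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A deck of $n$ distinct cards is riffle shuffled and dealt face down. A player guesses each card in turn and is told only whether the guess was right. For a uniformly random deck, Diaconis and Graham showed in 1981 that it is best to guess $1$ until it is confirmed, then $2$, and so on. For riffle-shuffled decks the problem has remained open. We prove that the same rule is optimal for every deck size and every number of Gilbert--Shannon--Reeds shuffles. It maximizes, for all $k$ and $s$ at once, the probability of at least $k$ correct guesses in the first $s$ rounds. This follows from a theorem for all distributions that are nonincreasing in a natural order on rising sequences. The optimal expected score after $m$ shuffles is
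\[
\exp\Bigl(\frac{\theta}{1-e^{-\theta}}\Bigr)-e^{\theta}+O(1/n),\qquad \theta=n/2^m,
\]
uniformly in $m$. Under yes/no feedback a guess also determines what the player learns, so strategies cannot be compared round by round. The proof instead uses commuting Dunkl--Cherednik operators whose joint eigenvalues are the deck orders. They yield an injection, never decreasing probability, from the decks on which any given strategy succeeds into those on which the rule succeeds.
\end{abstract}
\maketitle

\section{Introduction}

How much can a player gain from an imperfectly shuffled deck? The answer depends on what the player is told. Three versions of the guessing game are standard~\cite{DG,DGS}: after each guess the player learns nothing, sees the card, or hears only ``yes'' or ``no''. In the first two, the information received does not depend on the guesses, so it is optimal to name a most likely card in each round. Luo~\cite{Luo} recently identified that card after a shelf shuffle, proving a conjecture of Diaconis, Fulman, and Holmes~\cite{DFH}. The third version is a problem of adaptive control. A guess is both a bet and a question, and a poor bet may be a valuable question.

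Diaconis and Graham~\cite{DG} solved the yes/no game for a uniformly random deck of distinct cards. One should guess $1$ until it is confirmed, then $2$, and so on, which scores about $e-1$ on average. Little is known about optimal play beyond this case. If card values repeat, the greedy strategy is not optimal, and no general description of an optimal strategy is available~\cite{DGS}. For riffle shuffles, Clay~\cite[Section 1]{Clay} lists the yes/no game as open, and we know of no earlier solution even for one shuffle.

We solve this problem for every deck size and every number of riffle shuffles: the Diaconis--Graham rule remains optimal (Theorem~\ref{thm:riffle}). It is optimal for every target score and every number of cards dealt, not only in expectation. As in~\cite{Luo}, the result is a case of a general theorem that assumes only a monotonicity property of the permutation weights (Theorem~\ref{thm:general}). That theorem also covers the uniform deck, biased shuffles that favor the top packet, and an unknown number of shuffles.

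There is real information to be sought in this game. After one shuffle, a player who has located the cut can deduce every later card from the yes/no answers, and complete feedback is worth about $\sqrt{2n/\pi}$ more than the rule obtains~\cite{Liu}. The theorem says that no search for such information ever repays its cost. Our proof is algebraic and treats the whole decision tree of a strategy at once. Each deck order becomes a joint eigenvector of $n$ commuting operators, and the eigenvalue of the $t$-th operator is the card in position $t$. The answer ``no'' then becomes a linear operator, which uses up exactly one variable in a vanishing condition on polynomials.

\subsection{The model, the strategy, and the main theorems}\label{sec:model}

Write $[n]=\{1,\ldots,n\}$, and start with the cards $1,\ldots,n$ in order from the top. Let $p=(p_0,\ldots,p_{a-1})$ be a probability vector. Cut the deck into $a$ consecutive packets, numbered $0,\ldots,a-1$ from the top, with multinomial$(n,p)$ sizes. Interleave the packets uniformly at random, keeping the order within each. Let $W_t$ be the card that ends in position $t$, and let $U_t$ be the packet it came from. Then $U_1,\ldots,U_n$ are independent with law $p$, and $W=\std(U)$. Here the \emph{standardization} of a word $u$ of nonnegative integers is the permutation
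\begin{equation}\label{eq:std}
\std(u)_t=\#\{j\le t:u_j\le u_t\}+\#\{j>t:u_j<u_t\}.
\end{equation}
For uniform $p$ this is the \emph{$a$-shuffle}. The $2$-shuffle is the Gilbert--Shannon--Reeds riffle shuffle, and $m$ successive riffle shuffles have the law of one $2^m$-shuffle~\cite[Section 3]{BD}.

In round $t$ the player names a card and is told whether it equals $W_t$. A deterministic strategy assigns a guess to each sequence of earlier answers. A randomized strategy is a deterministic strategy chosen at random, independently of $W$. Let $\mathcal A_n$ be the set of all strategies. For $A\in\mathcal A_n$, let $C_A(s)$ be the number of correct guesses in the first $s$ rounds, and put $C_A=C_A(n)$.

The \emph{sequential strategy} $G$ guesses $j+1$, where $j$ is the number of correct guesses so far. It uses no knowledge of $a$ or $p$.

\begin{theorem}\label{thm:riffle}
Let $n,a\ge1$ and $p_0\ge p_1\ge\cdots\ge p_{a-1}$. For every $A\in\mathcal A_n$ and all $1\le k\le s\le n$,
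\begin{equation}\label{eq:main}
\mathbb P\bigl(C_A(s)\ge k\bigr)\le\mathbb P\bigl(C_G(s)\ge k\bigr).
\end{equation}
In particular, after any number of Gilbert--Shannon--Reeds shuffles,
$\mathbb E\,C_G=\max_{A\in\mathcal A_n}\mathbb E\,C_A$.
\end{theorem}

The value of the game can now be computed. Let $V_{n,a}=\max_A\mathbb E\,C_A$ for the $a$-shuffle, and set
\[
\Psi(\theta)=\exp\Bigl(\frac{\theta}{1-e^{-\theta}}\Bigr)-e^\theta,\qquad\theta>0.
\]

\begin{theorem}\label{thm:value}
For all $n,a\ge1$, with $0^0=1$,
\begin{equation}\label{eq:value}
V_{n,a}=\frac1{a^n}\sum_{i=1}^a\sum_{j=1}^n\binom nj\binom{i+j-1}{j-1}(a-i)^{n-j}.
\end{equation}
Moreover, $V_{n,a}=\Psi(n/a)+O(1/n)$ with an absolute implied constant. The function $\Psi$ is strictly increasing, $\Psi(0+)=e-1$, and $\Psi(\theta)-\theta\to0$ as $\theta\to\infty$.
\end{theorem}

After one shuffle the value is exactly $n/2+n(n+1)/2^{n+1}$. For $52$ cards and one to four shuffles it is about $26.00$, $13.00$, $6.53$, and $3.60$. As $n\to\infty$, the value after $m$ shuffles tends to the uniform benchmark $e-1$ if and only if $m-\log_2n\to\infty$. By comparison, mixing in total variation takes about $\frac32\log_2n$ shuffles~\cite{BD}.

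\subsection{Previous results and the proof outline}

Earlier work on riffle shuffles concerns the other two kinds of feedback. Bayer and Diaconis~\cite[Section 5.1]{BD} proposed a strategy for complete feedback. It is optimal for one shuffle but not in general; see Galliot~\cite{Gal}, Liu~\cite{Liu}, and Krityakierne and Thanatipanonda~\cite{KT1}. For one shuffle, Kuba and Panholzer~\cite{KP} found the limit law of the score, and Kuba~\cite{Kuba} treated a biased cut. The game without feedback was studied by Ciucu~\cite{Ciucu}. Krityakierne and Thanatipanonda~\cite{KT2} recently showed that its value after a fixed number $m$ of shuffles is $2\sqrt{n/((2^m-1)\pi)}+O_m(1)$. By Theorem~\ref{thm:value}, one bit of feedback per card raises this to $n/2^m+o(1)$.

Earlier work on yes/no feedback concerns uniformly shuffled decks. The theorem of Diaconis and Graham for distinct cards~\cite[Theorem 5]{DG} is the closest predecessor of ours. For repeated values, the optimal score has been estimated in~\cite{DGHS,DGS,Luo2}. For distinct cards and a uniform deck, one can compare a strategy with $G$ by renaming the cards it hits as $1,2,\ldots$. This renaming can create a new rising sequence, and so fails for riffle shuffles. Appendix~\ref{app:examples} gives an example.

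The algebra in Section~\ref{sec:operators} is known. The operators are degenerate forms of those of Dunkl~\cite{Dunkl} and Cherednik~\cite{Cher}, and the inner product is Dunkl's~\cite{Dunkl2}. Their eigenvectors are specializations of nonsymmetric Jack polynomials, and the intertwining relations we use are those of Knop and Sahi~\cite{KS}. Griffeth~\cite{Grif} showed that these specializations form a basis of the coinvariant algebra, with the descent monomials of Garsia and Stanton~\cite{GS} as leading terms. Lemma~\ref{lem:F} is a version of the vanishing of generalized binomial coefficients, for which see Sahi~\cite{Sahi}. We prove everything we need except the dimension of the coinvariant algebra. Bounding a set by attaching independent vectors to its elements is the linear algebra method of~\cite{BF}. The new step is Section~\ref{sec:optimality}, which connects these operators with adaptive strategies.

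Section~\ref{sec:general} states the general theorem. Section~\ref{sec:operators} constructs two bases of the coinvariant algebra indexed by deck orders. Section~\ref{sec:optimality} shows that the change-of-basis matrix has full row rank when its rows are restricted to the decks won by any strategy and its columns to the decks won by $G$. A nonzero minor then gives the required injection. Section~\ref{sec:application} proves Theorems~\ref{thm:riffle} and~\ref{thm:value}, and Section~\ref{sec:conclusion} lists open questions. The appendices give examples and extend the result to cut decks and to dealing in an order chosen by the player.

\section{A general theorem for nonincreasing rising-sequence weights}\label{sec:general}

We use only one property of the riffle shuffle: a deck is at least as likely as another if each card lies in a rising sequence that is no later. This section makes that precise.

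For a deck order $w\in S_n$, let
\[
\Des(w)=\{c\in[n-1]:\text{card $c+1$ lies above card $c$ in $w$}\}.
\]
Cutting the list $1,\ldots,n$ after each element of $\Des(w)$ gives the \emph{rising sequences} of $w$. Number them from $0$, so that card $c$ lies in the one numbered
\[
r_w(c)=\#\{j\in\Des(w):j<c\}.
\]
Define
\[
u(w)=\bigl(r_w(w_1),\ldots,r_w(w_n)\bigr),\qquad
\delta(w)=\sum_{c=1}^nr_w(c)=\sum_{j\in\Des(w)}(n-j).
\]
For example, $w=(3,1,4,2)$ has rising sequences $1,2$ and $3,4$, and $u(w)=(1,0,1,0)$.

A word $u$ has $\std(u)=w$ exactly when its letters, read in the order of the cards $1,\ldots,n$ of $w$, increase weakly, and strictly at each element of $\Des(w)$. Equivalently,
\begin{equation}\label{eq:words}
u_t=r_w(w_t)+\mu_{w_t}\quad(t\in[n])\qquad\text{for some integers }0\le\mu_1\le\cdots\le\mu_n.
\end{equation}
Thus $u(w)$ is the unique word of smallest sum with standardization $w$, and its sum is $\delta(w)$.

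The strategy $G$ hits exactly the cards of the first rising sequence. Hence, on the deck $w$,
\begin{equation}\label{eq:Gscore}
C_G(s)=\#\{t\le s:u(w)_t=0\}.
\end{equation}

Write $v\preceq w$ if $r_v(c)\le r_w(c)$ for every card $c$. This relation is reflexive and transitive. We say that a law on $S_n$ has \emph{nonincreasing rising-sequence weights} if
\begin{equation}\label{eq:monotone}
v\preceq w\quad\Longrightarrow\quad\mathbb P(W=v)\ge\mathbb P(W=w).
\end{equation}
Since $r_w(n)=|\Des(w)|$, this holds whenever the probability of a deck is a nonincreasing function of its number of rising sequences.

\begin{theorem}\label{thm:general}
If the law of $W$ satisfies~\eqref{eq:monotone}, then for every $A\in\mathcal A_n$ and all $1\le k\le s\le n$,
\[
\mathbb P\bigl(C_A(s)\ge k\bigr)\le\mathbb P\bigl(C_G(s)\ge k\bigr).
\]
\end{theorem}

The case $n=1$ is trivial, so we assume $n\ge2$ in the next two sections.

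\section{Operators whose eigenvalues are the cards}\label{sec:operators}

The aim of this section is to turn the question ``is $w_t=c$?'' into a question about an eigenvalue. We use one variable for each \emph{position} in the deck.

Let $\mathcal P=\mathbb R[y_1,\ldots,y_n]$, and let $\sigma_{ij}$ exchange $y_i$ and $y_j$. Define operators on $\mathcal P$ by
\[
\partial_{ij}f=\frac{f-\sigma_{ij}f}{y_i-y_j},\qquad
D_t=\sum_{j\ne t}\partial_{tj},\qquad
\xi_t=1+y_tD_t+\sum_{j<t}\sigma_{jt}.
\]
The operator $D_t$ lowers degree by one, and $\xi_t$ preserves degree. Conjugation by a permutation of the variables permutes the $D_t$ in the same way as the $y_t$. Directly from the definition,
\begin{equation}\label{eq:comm}
[D_t,y_j]=-\sigma_{tj}\quad(j\ne t),\qquad [D_t,y_t]=\sum_{j\ne t}\sigma_{tj}.
\end{equation}
Write $\sigma_i=\sigma_{i,i+1}$. Let $\pi$ be the substitution $y_t\mapsto y_{t-1}$, where $y_0=y_n$, and put $\Lambda=\pi D_1=D_n\pi$.

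\begin{lemma}\label{lem:relations}
The operators $D_1,\ldots,D_n$ commute, and so do $\xi_1,\ldots,\xi_n$. Moreover,
\begin{gather}
\xi_{i+1}=\sigma_i\xi_i\sigma_i+\sigma_i,\qquad \sigma_i\xi_t=\xi_t\sigma_i\quad(t\ne i,i+1),\label{eq:hecke}\\
\xi_{t-1}\Lambda=\Lambda\xi_t\quad(t\ge2),\qquad \xi_n\Lambda=\Lambda\xi_1.\label{eq:rotate}
\end{gather}
\end{lemma}

\begin{proof}
For $i\ne t$ we have $[[D_i,D_t],y_j]=[D_i,[D_t,y_j]]-[D_t,[D_i,y_j]]$. By~\eqref{eq:comm}, both terms vanish if $j\notin\{i,t\}$. If $j\in\{i,t\}$, the right side is $\pm[D_i+D_t,\sigma_{it}]=0$. So $[D_i,D_t]$ commutes with every $y_j$. It also kills $1$, so it is zero.

The relations~\eqref{eq:hecke} follow from the definition of $\xi_t$. For $t\ge2$ put $\xi_t'=\xi_t-\sigma_{1t}$. By~\eqref{eq:comm},
\[
D_1y_tD_t=y_tD_tD_1-D_1\sigma_{1t},\qquad y_tD_ty_1=y_1y_tD_t-\sigma_{1t}y_1.
\]
Therefore $D_1\xi_t=\xi_t'D_1$ and $\xi_ty_1=y_1\xi_t'$. It follows that $\xi_1=1+y_1D_1$ commutes with $\xi_t$. By~\eqref{eq:hecke} and induction on $i$, each $\xi_i$ commutes with every $\xi_t$ with $t>i$.

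Since $\pi\xi_t'=\xi_{t-1}\pi$, we get $\Lambda\xi_t=\pi\xi_t'D_1=\xi_{t-1}\Lambda$ for $t\ge2$. Finally, $\xi_n=1+D_ny_n$ by~\eqref{eq:comm}, so
$\xi_n\Lambda=D_n(1+y_nD_n)\pi=D_n\pi(1+y_1D_1)=\Lambda\xi_1$.
\end{proof}

Standardization now appears as the diagonal of $\xi_t$. Write $y^u=y_1^{u_1}\cdots y_n^{u_n}$. A \emph{move} on a word $u$ is one of two operations:
\begin{enumerate}
\item[(M1)] replace two letters by two integers that lie strictly between them and have the same sum;
\item[(M2)] exchange $u_i$ and $u_j$, where $i<j$ and $u_i<u_j$.
\end{enumerate}
Each move lowers the pair $(\sum_iu_i^2,\sum_iiu_i)$ in lexicographic order. For any $s$, no move increases the number of zeros among the first $s$ letters.

\begin{lemma}\label{lem:triangular}
The polynomial $\xi_ty^u-\std(u)_t\,y^u$ is a linear combination of monomials $y^{u'}$ with $u'$ obtained from $u$ by one move.
\end{lemma}

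\begin{proof}
Expand the quotient defining $\partial_{tj}y^u$ as a geometric sum. Up to terms of type (M1),
\[
y_t\partial_{tj}y^u=
\begin{cases}
y^u,&u_j<u_t,\\
0,&u_j=u_t,\\
-\sigma_{tj}y^u,&u_j>u_t.
\end{cases}
\]
If $j>t$, the last case is of type (M2). If $j<t$, we must add $\sigma_{tj}y^u$. The three cases then become $y^u+\sigma_{tj}y^u$, $y^u$, and $0$, and the remaining exchange is again of type (M2). So the coefficient of $y^u$ in $\xi_ty^u$ is $1+\#\{j<t:u_j\le u_t\}+\#\{j>t:u_j<u_t\}$, which is~\eqref{eq:std}.
\end{proof}

We will repeatedly use the following fact. Suppose commuting operators are triangular in a common basis of a finite-dimensional space. Then the space is the direct sum of their joint generalized eigenspaces. The dimension of each is the number of basis vectors having the corresponding tuple of diagonal entries.

Let $\mathcal I\subset\mathcal P$ be the ideal generated by the homogeneous symmetric polynomials of positive degree. The \emph{coinvariant algebra} $R=\mathcal P/\mathcal I$ is graded and has dimension $n!$~\cite[Sections 3.5--3.6]{Hum}. All our operators commute with multiplication by symmetric polynomials, so they act on $R$. We use the same letter for a polynomial and its image in $R$.

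\begin{lemma}\label{lem:E}
For each $w\in S_n$ there is a nonzero homogeneous polynomial $E_w$ of degree $\delta(w)$, unique up to a scalar, with $\xi_tE_w=w_tE_w$ for all $t$. The $E_w$ form a basis of $R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangular}, the homogeneous polynomials of degree $d$ split into joint generalized eigenspaces $\mathcal P_{d,w}$, $w\in S_n$. The dimension of $\mathcal P_{d,w}$ is the number of words with sum $d$ and standardization $w$. By~\eqref{eq:words}, this is $0$ for $d<\delta(w)$ and $1$ for $d=\delta(w)$. This defines $E_w$.

Multiplication by a homogeneous symmetric polynomial of degree $e>0$ maps $\mathcal P_{d-e,v}$ into $\mathcal P_{d,v}$. Hence every element of $\mathcal I$ has zero component in $\mathcal P_{\delta(w),w}$, and $E_w\ne0$ in $R$. These $n!$ joint eigenvectors have distinct eigenvalue tuples, so they form a basis.
\end{proof}

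The basis $(E_w)$ will describe the strategy $G$. For an arbitrary strategy we need a second basis, adapted to the operators
\[
\eta_t=\xi_t+D_t=1+(y_t+1)D_t+\sum_{j<t}\sigma_{jt}.
\]
On $\mathcal P$, the translation $f(y)\mapsto f(y_1+1,\ldots,y_n+1)$ conjugates $\xi_t$ to $\eta_t$. So the $\eta_t$ commute on $\mathcal P$, and therefore on $R$.

\begin{lemma}\label{lem:F}
There is a basis $(F_w)_{w\in S_n}$ of $R$ such that $\eta_tF_w=w_tF_w$ for all $t$, and
\begin{equation}\label{eq:expansion}
F_w=\sum_{v\preceq w}b_{wv}E_v
\end{equation}
for some real numbers $b_{wv}$.
\end{lemma}

\begin{proof}
Let $R_w\subseteq R$ be the span of the $E_v$ with $v\preceq w$. We first show that $R_w$ is invariant under permutations of the variables and under each $D_t$.

Fix $v\preceq w$, and let $v'$ be $v$ with the cards in positions $i$ and $i+1$ exchanged. By~\eqref{eq:hecke},
\[
g=\sigma_iE_v-\frac{E_v}{v_{i+1}-v_i}
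\]
satisfies $\xi_tg=v'_tg$ for all $t$. So $g$ is a multiple of $E_{v'}$ in $R$. If $|v_i-v_{i+1}|>1$, then $\Des(v')=\Des(v)$, and $g\in R_w$. Otherwise these two sets differ in exactly one element. Then $\delta(v')\ne\delta(v)$, which forces $g=0$ because $g$ is homogeneous of degree $\delta(v)$. Thus every $\sigma_i$ preserves $R_w$.

Next let $v''=(v_2,\ldots,v_n,v_1)$. By~\eqref{eq:rotate}, $\Lambda E_v$ is a multiple of $E_{v''}$ in $R$. Put $c=v_1$. If $c>1$, moving card $c$ from the top to the bottom removes $c-1$ from $\Des(v)$, and adds $c$ if $c<n$. This lowers $r_v(c)$ by one and changes no other value of $r_v$, so $v''\preceq v$. If $c=1$, the move adds $1$ to $\Des(v)$, so $\delta(v'')>\delta(v)$. Since $\Lambda$ lowers degree, $\Lambda E_v=0$ in this case. Thus $\Lambda$ preserves $R_w$. So does $D_1=\pi^{-1}\Lambda$, and so do its conjugates $D_t$.

The commuting operators $\eta_t$ therefore act on $R_w$. Because $D_t$ lowers degree, they are triangular in the basis $(E_v)_{v\preceq w}$ ordered by degree, with diagonal entries $v_t$. So $R_w$ contains a joint eigenvector $F_w$ with eigenvalues $w_1,\ldots,w_n$. The $F_w$ have distinct eigenvalue tuples, so they form a basis of $R$.
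\end{proof}

The last ingredient is a consequence of positivity.

\begin{lemma}\label{lem:positive}
Let $T\subseteq[n]$. If $g$ lies in the ideal of $R$ generated by $\{y_t:t\in T\}$, and $D_tg=0$ in $R$ for all $t\in T$, then $g=0$.
\end{lemma}

\begin{proof}
For $f,g\in\mathcal P$, let $\langle f,g\rangle$ be the constant term of $f(D_1,\ldots,D_n)g$. This bilinear form is invariant under permutations of the variables. Homogeneous polynomials of different degrees are orthogonal, and
\begin{equation}\label{eq:adjoint}
\langle y_tf,g\rangle=\langle f,D_tg\rangle.
\end{equation}

The form is symmetric. Indeed, suppose this is known in degrees below $d$, and let $f,g$ be homogeneous of degree $d-1$. Then
\[
\langle y_if,y_jg\rangle=\langle f,y_jD_ig\rangle+\langle f,[D_i,y_j]g\rangle
=\langle D_jf,D_ig\rangle+\langle f,[D_i,y_j]g\rangle.
\]
By~\eqref{eq:comm}, $[D_i,y_j]=[D_j,y_i]$ is a combination of transpositions, which are self-adjoint. So the right side is unchanged when $(i,f)$ and $(j,g)$ are exchanged. The form vanishes when its second argument lies in $\mathcal I$, so it descends to $R$.

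We show by induction on $d$ that it is positive definite on the degree-$d$ part of $R$. The case $d=0$ is clear. Consider
\[
Z=\sum_ty_tD_t=\sum_{i<j}(1-\sigma_{ij}).
\]
For $d\ge1$, the degree-$d$ part of $R$ contains no nonzero $S_n$-invariant vector, since averaging a representative would give a symmetric polynomial. With respect to any $S_n$-invariant inner product, each $1-\sigma_{ij}$ is positive semidefinite. Hence $Z$ is diagonalizable in degree $d$, with positive eigenvalues. It is also self-adjoint for $\langle\cdot,\cdot\rangle$, so its eigenspaces are orthogonal for this form. If $Zh=zh$ with $h\ne0$, then
\[
z\langle h,h\rangle=\sum_t\langle D_th,D_th\rangle.
\]
The $D_th$ are not all zero, because $Zh\ne0$. The right side is therefore positive by induction, which proves positive definiteness.

Now write $g=\sum_{t\in T}y_th_t$. By~\eqref{eq:adjoint}, $\langle g,g\rangle=\sum_{t\in T}\langle h_t,D_tg\rangle=0$, so $g=0$.
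\end{proof}

\section{Comparison of winning sets and optimality}\label{sec:optimality}

Fix $1\le k\le s\le n$. For a deterministic strategy $A$, let
\[
\mathcal W_A=\{w\in S_n:C_A(s)\ge k\text{ on the deck }w\}.
\]
We compare $\mathcal W_A$ with $\mathcal W_G$ by means of an ideal that depends on $k$ and $s$ but not on $A$.

For $T\subseteq[n]$, let $L_T$ be the subspace of $\mathbb R^n$ on which $y_t=0$ for all $t\in T$. A polynomial vanishes on $L_T$ exactly when it lies in the ideal generated by these $y_t$. For $B\subseteq[n]$, define
\[
I(B)=\{f\in\mathcal P:f\text{ vanishes on }L_T\text{ for every $T\subseteq B$ with $|T|=k$}\}.
\]
This ideal is spanned by the monomials $y^u$ for which $u$ has fewer than $k$ zeros in the positions of $B$. Let $J(B)$ be its image in $R$. One may think of $B$ as the set of rounds in which a hit has not been ruled out.

\begin{lemma}\label{lem:ideals}
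\begin{enumerate}
\item[(a)] If $t\in B$ and $c\in\mathbb R$, then $(\eta_t-c)J(B)\subseteq J(B\setminus\{t\})$.
\item[(b)] If $v\notin\mathcal W_G$, then $E_v\in J([s])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f\in I(B)$, and let $T\subseteq B\setminus\{t\}$ have size $k$. For $j\ne t$, the transposition of $t$ and $j$ maps $T$ to a subset of $B$. So both $f$ and $\sigma_{tj}f$ vanish on $L_T$, and hence so does $(y_t-y_j)\partial_{tj}f$. Since $t\notin T$, the linear form $y_t-y_j$ is not identically zero on $L_T$. Thus $\partial_{tj}f$ vanishes on $L_T$. Every term of $(\eta_t-c)f$ therefore vanishes on $L_T$.

(b) No move increases the number of zeros among the first $s$ letters. By Lemma~\ref{lem:triangular}, the degree-$\delta(v)$ part of $I([s])$ is thus invariant under the $\xi_t$, which are triangular in its monomial basis. By~\eqref{eq:Gscore}, that basis contains $y^{u(v)}$, whose tuple of diagonal entries is $v$. So this space contains a joint eigenvector with eigenvalues $v_1,\ldots,v_n$. By Lemma~\ref{lem:E}, it is a multiple of $E_v$.
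\end{proof}

The next proposition is the heart of the proof. We play the strategy against all the decks in a linear combination at once, and answer ``no'' whenever one of them allows it.

\begin{proposition}\label{prop:independent}
For every deterministic strategy $A$, the vectors $F_w$ with $w\in\mathcal W_A$ are linearly independent in $R/J([s])$.
\end{proposition}

\begin{proof}
The \emph{support} of an element of $R$ is the set of $w$ for which $F_w$ has a nonzero coefficient. Suppose that some nonzero $f_0\in J([s])$ has support in $\mathcal W_A$. Starting from $f_0$ and $T_0=M_0=\varnothing$, we construct elements $f_t\in R$ and partitions $[t]=T_t\sqcup M_t$ such that:
\begin{enumerate}
\item[(i)] the support of $f_t$ is a nonempty subset of $\mathcal W_A$;
\item[(ii)] on every deck in this support, $A$ is right in the rounds of $T_t$ and wrong in the rounds of $M_t$;
\item[(iii)] $f_t\in J([s]\setminus M_t)$.
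\end{enumerate}

Suppose step $t-1$ is complete and $|T_{t-1}|<k$. By (i) and (ii), some deck in $\mathcal W_A$ gives fewer than $k$ hits in the first $t-1$ rounds, so $t\le s$. All decks in the support of $f_{t-1}$ have produced the same answers. Hence $A$ makes the same guess $c_t$ on all of them in round $t$.

If all these decks have $w_t=c_t$, put $f_t=f_{t-1}$ and add $t$ to $T_{t-1}$. Otherwise put
\[
f_t=(\eta_t-c_t)f_{t-1}
\]
and add $t$ to $M_{t-1}$. In the second case the coefficient of $F_w$ is multiplied by $w_t-c_t$. The new support therefore consists exactly of those decks of the old support on which the guess is wrong. This gives (i) and (ii), and Lemma~\ref{lem:ideals}(a) gives (iii).

The construction stops at some $\ell\le s$ with $|T_\ell|=k$. Write $T=T_\ell$ and $f=f_\ell\ne0$. Since $T\subseteq[s]\setminus M_\ell$, property (iii) puts $f$ in the ideal of $R$ generated by $\{y_t:t\in T\}$. By (ii), every deck in the support of $f$ has $w_t=c_t$ for $t\in T$. Therefore
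\begin{equation}\label{eq:killed}
D_tf+(\xi_t-c_t)f=0\qquad(t\in T).
\end{equation}
Let $g$ be the nonzero homogeneous component of $f$ of lowest degree $d$. It lies in the same ideal, which is homogeneous. Taking components of degree $d-1$ in~\eqref{eq:killed} gives $D_tg=0$ for all $t\in T$. Lemma~\ref{lem:positive} now gives $g=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:injection}
For every deterministic strategy $A$, there is an injection $\varphi:\mathcal W_A\to\mathcal W_G$ with $\varphi(w)\preceq w$ for all $w\in\mathcal W_A$.
\end{proposition}

\begin{proof}
We may assume $\mathcal W_A\ne\varnothing$. Use the coefficients in~\eqref{eq:expansion}, with $b_{wv}=0$ unless $v\preceq w$. By Lemma~\ref{lem:ideals}(b),
\[
F_w\equiv\sum_{v\in\mathcal W_G}b_{wv}E_v\pmod{J([s])}.
\]
By Proposition~\ref{prop:independent}, the matrix $(b_{wv})_{w\in\mathcal W_A,\,v\in\mathcal W_G}$ has linearly independent rows. It thus has a nonzero minor that uses all the rows. Some term in the expansion of this determinant is nonzero. That term gives an injection $\varphi$ with $b_{w,\varphi(w)}\ne0$, and hence $\varphi(w)\preceq w$, for every $w\in\mathcal W_A$.
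\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $A$ is deterministic, then by~\eqref{eq:monotone} and Proposition~\ref{prop:injection},
\[
\mathbb P(W\in\mathcal W_A)\le\sum_{w\in\mathcal W_A}\mathbb P\bigl(W=\varphi(w)\bigr)\le\mathbb P(W\in\mathcal W_G).
\]
For a randomized strategy, condition on the player's randomness, which is independent of $W$.
\end{proof}

\section{Proof of the riffle-shuffling theorems}\label{sec:application}

It remains to check the monotonicity hypothesis and to compute the score of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:riffle}]
Put $p_i=0$ for $i\ge a$. By~\eqref{eq:words},
\[
\mathbb P(W=w)=\sum_{0\le\mu_1\le\cdots\le\mu_n}\ \prod_{c=1}^np_{r_w(c)+\mu_c}.
\]
The sequence $(p_i)$ is nonincreasing. So replacing $w$ by any $v\preceq w$ does not decrease any factor. Thus~\eqref{eq:monotone} holds, and Theorem~\ref{thm:general} gives~\eqref{eq:main}. Summing over $k$ with $s=n$ gives the statement about expectations.
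\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
\emph{The exact formula.} We have $C_G\ge k$ exactly when the cards $1,\ldots,k$ are in order. Suppose card $k$ comes from packet $i-1$, and packets $0,\ldots,i-1$ hold $j\ge k$ cards in total. The cards $k,\ldots,j$ share a packet, so they are in order. Hence $C_G\ge k$ exactly when the $j$ letters of $U$ that are smaller than $i$ form a weakly increasing subword. There are $\binom{i+k-2}{k-1}$ weakly increasing words of length $j$ on $\{0,\ldots,i-1\}$ with $k$-th letter $i-1$. Therefore
\begin{equation}\label{eq:tail}
\mathbb P(C_G\ge k)=\frac1{a^n}\sum_{i=1}^a\binom{i+k-2}{k-1}\sum_{j=k}^n\binom nj(a-i)^{n-j}.
\end{equation}
Summing over $k$ and using $\sum_{k=1}^j\binom{i+k-2}{k-1}=\binom{i+j-1}{j-1}$ gives~\eqref{eq:value}.

\emph{The uniform estimate.} Put $\theta=n/a$ and $\kappa_{ij}=\binom{i+j-1}{j-1}i^{-j}$. Let $\nu_i=\Bin(n,i/a)$ for $i\le a$ and $\nu_i=0$ for $i>a$, and let $\nu_i'=\Poi(i\theta)$. Formula~\eqref{eq:value} says that $V_{n,a}=\sum_{i,j\ge1}\kappa_{ij}\nu_i(j)$. On the other hand,
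\[
\sum_{i,j\ge1}\kappa_{ij}\nu_i'(j)=\sum_{j\ge1}\frac{\theta^j}{j!}\Bigl((1-e^{-\theta})^{-j}-1\Bigr)=\Psi(\theta).
\]
Since $\kappa_{1j}=j$, the terms with $i=1$ contribute $\theta$ to both sums. For $i\ge2$,
\[
i\kappa_{ij}=\frac1{(j-1)!}\prod_{l=1}^{j-1}\Bigl(1+\frac li\Bigr)\le\frac{j(j+1)}{2^j}\le8\Bigl(\frac23\Bigr)^j.
\]

The norm $\|\nu\|=\sum_{j\ge0}(2/3)^j|\nu(j)|$ is submultiplicative under convolution. The Bernoulli and Poisson laws of mean $x\in[0,1]$ have norm at most $e^{-x/3}$, and their difference has norm at most $2x^2$. Replacing one convolution factor at a time, with $x=i/a$, we obtain
\[
\|\nu_i-\nu_i'\|\le2nx^2e^{-(n-1)x/3}\le\frac3n(i\theta)^2e^{-i\theta/3}\qquad(i\le a).
\]
The final bound also holds for $i>a$, since then $i\theta>n$ and $\|\nu_i'\|=e^{-i\theta/3}$. Consequently
\[
|V_{n,a}-\Psi(\theta)|\le\frac{24\,\theta^2}n\sum_{i\ge1}ie^{-i\theta/3}
=\frac{6\,\theta^2}{n\sinh^2(\theta/6)}\le\frac{216}n.
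\]

\emph{The shape of $\Psi$.} Let $\rho=\theta/(1-e^{-\theta})$ and $\beta=\rho-\theta=\rho e^{-\theta}$. Then
\[
\Psi(\theta)=\int_0^1\rho e^{\beta x}\,dx,\qquad
\frac{d}{d\theta}\log\bigl(\rho e^{\beta x}\bigr)=\frac{(1-x)(1-\beta)+x(1-\beta\rho)}\theta.
\]
The derivative is positive, because $\beta<1$ and $\beta\rho=(\theta/2)^2/\sinh^2(\theta/2)<1$. As $\theta\to0$ we have $\rho,\beta\to1$, so $\Psi(\theta)\to e-1$. As $\theta\to\infty$ we have $0\le\Psi(\theta)-\theta\le\rho(e^\beta-1)+\beta\to0$.
\end{proof}

\section{Conclusions and further questions}\label{sec:conclusion}

The yes/no game after riffle shuffles has a complete solution. One strategy is best for every deck size, number of shuffles, number of cards dealt, and target score, and~\eqref{eq:tail} gives the best possible probability of reaching each target. We close with three questions that our argument does not answer.

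\subsection{Shelf shuffles}
The output probabilities of a shelf shuffler depend on valleys rather than rising sequences~\cite{DFH}, and $G$ plays badly there. With one shelf, the cards $1,\ldots,k$ are in order with probability $2^{1-k}$, so $G$ scores less than $2$ on average. The strategy proved optimal in~\cite{Luo} needs the value of the last card, which a wrong guess no longer reveals.

\begin{problem}
Fix the number of shelves. Does the optimal expected score with yes/no feedback, divided by $n$, converge? If so, what is the limit?
\end{problem}

\subsection{Repeated biased shuffles}
Composing biased shuffles multiplies their packet probabilities in lexicographic order~\cite{FulBias}. For a cut with probabilities $(x,1-x)$ and $x>1/2$, Theorem~\ref{thm:riffle} therefore covers one or two shuffles. After three shuffles the top packet still has the largest probability, but the list is no longer monotone.

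\begin{problem}
Is $G$ optimal after any number of biased riffle shuffles with $x\ge1/2$?
\end{problem}

\subsection{An explicit injection}
The map in Proposition~\ref{prop:injection} is extracted from a determinant. An explicit map might extend to shuffles for which no suitable operators are available.

\begin{problem}
Construct the injection of Proposition~\ref{prop:injection} directly from the decision tree of the strategy.
\end{problem}

\appendix
\section*{Appendix}
Appendix~\ref{app:examples} shows on three cards why two simpler arguments fail. Appendix~\ref{app:cut} treats an unknown number of shuffles and a preliminary cut. Appendix~\ref{app:order} lets the player choose the order in which positions are examined.

\section{Why simpler comparisons fail}\label{app:examples}

Shuffle three cards once. The deck $123$ has probability $1/2$, and each of $132$, $213$, $231$, $312$ has probability $1/8$.

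First, $G$ need not be best in an individual round. It is wrong in round $3$ on the deck $213$. Consider instead the strategy that opens with $2$, continues with $1$ after ``yes'', and repeats $2$ after ``no''. The answers yes--yes, yes--no, no--yes, and no--no identify the last card as $3$, $1$, $3$, and $2$, respectively. This strategy is always right in round $3$. Its expected total is nevertheless $15/8$, against $18/8$ for $G$.

Second, there is an obvious injection $\mathcal W_A\to\mathcal W_G$: rename the first $k$ cards hit as $1,\ldots,k$, and keep the relative order of the other values. This proves the theorem for a uniform deck. But take $k=1$, $s=3$, and the strategy that always guesses $3$. The renaming sends $213$ to $321$, which has probability zero.

\section{The same strategy after an unknown number of shuffles or a cut}\label{app:cut}

Condition~\eqref{eq:monotone} is preserved under mixtures. So $G$ remains optimal when the number of shuffles is random and hidden from the player, whatever its distribution.

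Now suppose the ordered deck is cut at a uniformly random place before it is shuffled. The result is $W'_t\equiv W_t+X\pmod n$, where $X$ is uniform modulo $n$ and independent of $W$. The law of $W'$ need not satisfy~\eqref{eq:monotone}, but we can reduce to Theorem~\ref{thm:general} because that theorem allows $s<n$. Formula~\eqref{eq:cutlaw} below is known for $a$-shuffles; see Fulman~\cite{FulCut}.

\begin{proposition}
Let $n\ge2$, and suppose $\mathbb P(W=w)=q(|\Des(w)|)$ with $q$ nonincreasing, as is the case for an $a$-shuffle. Then~\eqref{eq:main} also holds for the deck $W'$.
\end{proposition}

\begin{proof}
Read card values modulo $n$. Let $e(w)$ be the number of $c$ such that $c+1$ lies above $c$ in $w$. Averaging over $X$ gives
\begin{equation}\label{eq:cutlaw}
\mathbb P(W'=w)=h(e(w)),\qquad h(e)=\frac{e\,q(e-1)+(n-e)\,q(e)}n.
\end{equation}
Since $q(e)\le h(e)\le q(e-1)$, the function $h$ is nonincreasing. If $x_c$ is the position of card $c$, then $n\,e(w)=\sum_c\bigl((x_{c+1}-x_c)\bmod n\bigr)$. So $e(w)$ is invariant under cyclic shifts of positions and of values.

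For a deck with $w_t=c$, define $\widetilde w\in S_{n-1}$ by $\widetilde w_i\equiv w_{t+i}-c$, with positions also read modulo $n$. This is a bijection from such decks to $S_{n-1}$, and $e(w)=|\Des(\widetilde w)|+1$. The event $\{W'_t=c\}$ has probability $1/n$. Conditionally on it, $\widetilde w$ has the law $\widetilde{\mathbb P}(v)=n\,h(|\Des(v)|+1)$. This law satisfies~\eqref{eq:monotone} and does not depend on $t$ or $c$.

Let $A$ be deterministic, and let $c_t$ be its guess in round $t$ after $t-1$ wrong guesses. Suppose its first hit is in round $t$ and $C_A(s)\ge k$. Then $W'_t=c_t$, and the continuation of $A$ makes at least $k-1$ hits on the first $s-t$ cards of $\widetilde w$. The continuation is a strategy for $\widetilde w$, once any further guess of $c_t$ is replaced by an arbitrary guess whose answer is treated as ``no''. By Theorem~\ref{thm:general},
\[
\mathbb P\bigl(C_A(s)\ge k\bigr)\le\frac1n\sum_{t=1}^s\widetilde{\mathbb P}\bigl(C_G(s-t)\ge k-1\bigr).
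\]
For $A=G$ equality holds, because the first hit is in round $t$ exactly when $W'_t=1$, and the continuation is $G$ played on $\widetilde w$. Randomized strategies are handled by conditioning.
\end{proof}

\section{Choosing the order of the positions}\label{app:order}

Spread the cards face down on the table. In each of $n$ rounds, let the player choose any position not yet examined and guess its card. This freedom might seem useful, since the bottom of a riffled deck is as predictable as the top.

\begin{proposition}
Under~\eqref{eq:monotone}, the total score of any strategy in this larger game is stochastically dominated by $C_G$.
\end{proposition}

\begin{proof}
Take $s=n$, and repeat the proof of Proposition~\ref{prop:independent}, recording positions instead of rounds. At each step the decks in the support have given the same answers, so the strategy chooses the same position $t$ and the same guess on all of them. This position has not been examined, so it lies in the current set $B$, the complement of the positions missed so far. Lemma~\ref{lem:ideals}(a) therefore applies. The rest of Section~\ref{sec:optimality} is unchanged.
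\end{proof}

\end{document}
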